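\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{question}{Smith's Question}
\newtheorem*{obstruction}{Obstruction Lemma}
\newtheorem*{finiteness}{Finiteness Lemma}
\newtheorem*{realization}{Realization Theorem}
\newtheorem*{realcor}{Realization Corollary}
\newtheorem*{structure}{Structure Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{chain}{Chain Lemma}
\theoremstyle{definition}
\newtheorem*{exone}{Example E1}
\newtheorem*{extwo}{Example E2}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\PC}{\mathcal{PC}}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}

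\title{Smith equivalence beyond Oliver groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smith asked whether the tangent modules at the two fixed points of a smooth two fixed point action of a finite group $G$ on a sphere must be isomorphic. The differences of such modules form the Smith set $Sm(G)$. We prove a realization theorem that does not require $G$ to be an Oliver group. With it we determine $Sm(G)$ up to bounded distance for every cyclic group, and for every abelian group whose order has at least three prime divisors. We list all $n$ for which $Sm(\Z_n)$ is finite. We also show that, among all finite groups whose order has at least five prime divisors, the Mathieu group $M_{22}$ is the only one for which Smith's question has an affirmative answer.
\end{abstract}

\section*{0.1 \ \ Smith's question outside the class of Oliver groups}

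Throughout, $G$ is a finite group, and manifolds and actions are smooth. Our subject is a question from \cite[p.~406]{Smith}.

\begin{question}
If $G$ acts on a sphere $S$ with exactly two fixed points, must the two tangent $G$-modules be isomorphic?
\end{question}

Real $G$-modules $U$ and $V$ that occur in this way are \emph{Smith equivalent}. The \emph{Smith set} $Sm(G)\subseteq RO(G)$ consists of $0$ and their differences $U-V$. Its subset $LSm(G)$ is obtained by requiring $S^P$ to be connected for each cyclic $2$-subgroup $P$ of order at least $8$.

The answer is affirmative for groups of prime order \cite{AB}, and for cyclic groups of odd order $p^a$ or $pq$ \cite{Sanchez}. For a cyclic $2$-group it is affirmative in all large dimensions \cite{Bredon}. The first counterexamples are due to Petrie \cite{Petrie}. Cappell and Shaneson \cite{CS} found counterexamples for $\Z_{4q}$ with $q\ge2$. Further families of cyclic and abelian groups were treated by Dovermann and Petrie \cite{DP}, Dovermann and Washington \cite{DW}, and Dovermann and Suh \cite{DS}. Those papers give sufficient conditions for Smith equivalence, but do not describe the Smith sets.

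To discuss the later work we need some notation.
\begin{itemize}
\item $\PP(G)$ is the family of subgroups of prime power order, including $1$. The family $\PC(G)$ consists of the subgroups $H$ such that $H/P$ is cyclic for some normal $P\in\PP(H)$. An \emph{NPP element} is an element whose order is not a prime power.
\item $N_p=O^p(G)$ is the smallest normal subgroup of $p$-power index, and $G^{\rm nil}=\bigcap_pN_p$. A subgroup is \emph{large} if it contains some $N_p$. A module $W$ is \emph{$\LL$-free} if $W^{N_p}=0$ for all primes $p$.
\item $LO(G)$ is the group of all $x\in RO(G)$ that restrict to zero on every $P\in\PP(G)$ and satisfy $x^{N_p}=0$ in $RO(G/N_p)$ for every $p$.
\item A pair of subgroups $P<H$ with $P\in\PP(G)$ is \emph{proper}. We put $d_W(P,H)=\dim W^P-2\dim W^H$. The module $W$ satisfies the \emph{weak gap condition} if $d_W\ge0$ on all proper pairs. The group $G$ is a \emph{gap group} if no member of $\PP(G)$ is large and some $\LL$-free $W$ has $d_W>0$ on all proper pairs.
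\item $G$ is an \emph{Oliver group} if no $N_p$ belongs to $\PC(G)$.
\end{itemize}

Pawa{\l}owski and Solomon \cite{PS}, extending \cite{LP}, proved that $LO(G)\subseteq LSm(G)$ for every Oliver gap group. Morimoto \cite{M12,M16} and Sumi \cite{Sumi} relaxed the hypotheses on the modules. Pawa{\l}owski and Sumi \cite{PSu} settled the Laitinen Conjecture for nonsolvable groups. The constructions behind these results delete fixed points one at a time. This confines them to Oliver groups, which are exactly the groups that act on a sphere with one fixed point \cite{LM}. The inclusion $LO(G)\subseteq Sm(G)$ itself is false in general, for instance for $G=\Z_{15}$.

We find the statement that replaces this inclusion outside the class of Oliver groups, and prove it up to finite ambiguity.

\section*{0.2 \ \ Realization and Structure Theorems}

If $g$ acts on a real module $U$ without eigenvalues $\pm1$, put
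$$\nu_U(g)=\frac{\det(1+g\,|\,U)}{\det(1-g\,|\,U)}>0 ,$$
and extend $\nu$ multiplicatively to differences of such modules. Let $\KK$ be a set of subgroups of index two in $G$. We consider the following \emph{Atiyah--Bott conditions} on $x\in RO(G)$.
\begin{itemize}
\item[(AB1)] $x$ restricts to zero on every $K\in\KK$.
\item[(AB2)] Let $P\in\PP(G)$ be normal and contained in no member of $\KK$, and let $g$ generate $G/P$. Then $g$ has no eigenvalue $\pm1$ on the constituents of $x^P$, and $\nu_{x^P}(g)=1$.
\end{itemize}
The elements of $LO(G)$ that satisfy both conditions form a subgroup $AB(G,\KK)$. Put
$$AB(G)=\bigcup_{\KK}AB(G,\KK).$$
If $G\notin\PC(G)$, then $AB(G)=AB(G,\varnothing)=LO(G)$.

The next two lemmas contain the necessary conditions. Their proofs follow ideas of Atiyah and Bott \cite{AB}, Morimoto \cite{M08} and Bredon \cite{Bredon}.

\begin{obstruction}
Let $x\in Sm(G)$, and let $\KK$ consist of the subgroups of index two on which $x$ restricts to zero. Then $x$ satisfies {\rm(AB2)}, and $x^K=0$ for every subgroup $K$ of index two. In particular $Sm(G)\cap LO(G)\subseteq AB(G)$.
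\end{obstruction}

\begin{finiteness}
The elements of $Sm(G)$ have only finitely many different restrictions to each $P\in\PP(G)$. If $G$ has a normal Sylow $2$-subgroup and $G/N_p$ is abelian, then $\{x^{N_p}:x\in Sm(G)\}$ is also finite.
\end{finiteness}

Two definitions enter the converse. Call a prime $p$ \emph{exceptional} if $N_p\ne G$, $N_p\in\PC(G)$, and $N_p$ has no NPP element. Call $G$ \emph{admissible} if its order is not a prime power and $G/N_p$ is cyclic for every exceptional $p$. A member of $\PC(G)$ whose order has three prime divisors contains an NPP element. So the following groups are admissible:
\begin{itemize}
\item every group whose order has at least four prime divisors;
\item every nilpotent group whose order has at least three prime divisors;
\item every cyclic group not of prime power order;
\item every Oliver group.
\end{itemize}

Call a proper pair $(P,H)$, and also the subgroup $H$, \emph{critical} if $P$ is not large and $d_W(P,H)=0$ for every $\LL$-free $W$ that satisfies the weak gap condition. By Lemma~\ref{VG}, a critical pair satisfies
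\begin{equation}\tag{$*$}
|H:P|=2,\qquad H\not\le PN_2,\qquad PN_p=G\ \text{ for all odd }p .
\end{equation}
Hence there are no critical subgroups in gap groups, in groups of odd order, in nilpotent groups, or in groups with $N_p\ne G$ for two odd primes $p$.

\begin{realization}
Let $G$ be an admissible group, and let $A$ be either
\begin{itemize}
\item[{\rm(1)}] one of the groups $AB(G,\KK)$, where $G$ has no critical subgroups; or
\item[{\rm(2)}] the group of all $x\in AB(G,\varnothing)$ that restrict to zero on the critical subgroups.
\end{itemize}
Then there is an integer $m$ with the following property. For any $x_1,\dots,x_m\in A$, some difference $x_j-x_i$ with $i<j$ lies in $LSm(G)$.
\end{realization}

Taking $x_i=ix$, we see that every $x\in A$ has a positive multiple $jx\in LSm(G)$ with $j<m$. Next, take a maximal subset of $A$ in which no two distinct elements differ by an element of $LSm(G)$. It has fewer than $m$ elements, and so \emph{finitely many translates of $LSm(G)$ cover $A$}. In particular $LSm(G)$ is infinite if $A\ne0$.

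Since $\nu$ is positive, an element of $LO(G)$ lies in $AB(G)$ as soon as a positive multiple does. The Obstruction Lemma therefore gives an exact criterion.

\begin{realcor}
Let $G$ be admissible and without critical subgroups. An element $x\in LO(G)$ has a positive multiple in $Sm(G)$ if and only if $x\in AB(G)$.
\end{realcor}

For the groups of the classical problem we obtain the shape of the whole Smith set.

\begin{structure}
Let $G$ be a cyclic group, or an abelian group whose order has at least three prime divisors. Then there is a finite set $\Phi\subset RO(G)$ such that
$$Sm(G)\subseteq AB(G)+\Phi\qquad\text{and}\qquad AB(G)\subseteq Sm(G)+\Phi .$$
In particular, $Sm(G)$ is finite if and only if $AB(G)=0$. The same holds for every admissible group without critical subgroups that has a normal Sylow $2$-subgroup and abelian $G/G^{\rm nil}$.
\end{structure}

\begin{proof}
If $G$ has prime power order, then $AB(G)=0$ and the second inclusion is trivial. Otherwise it follows from the Realization Theorem. For the first inclusion, sort the elements $x\in Sm(G)$ by their restrictions to the members of $\PP(G)$, by the elements $x^{N_p}$, and by the set $\KK$ of the Obstruction Lemma. By the Finiteness Lemma there are finitely many classes. Two elements of one class differ by an element of $AB(G,\KK)$.
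\end{proof}

The finite set cannot be omitted, since $AB(\Z_8)=0$ while $Sm(\Z_8)\neq0$ by \cite{CS}. We do not determine $\Phi$, and we do not estimate $m$.

\section*{0.3 \ \ Answers to Smith's question}

Say that $u$ is \emph{semiprimitive} modulo $v$ if $u$ and $-1$ generate $(\Z/v)^\times$.

\begin{thmA}
The set $Sm(\Z_n)$ is finite if and only if $n$ is a prime power or has one of the following forms, where $p,q,r$ are distinct odd primes:
\begin{itemize}
\item[{\rm(1)}] $n=2p^a$ or $n=pq$;
\item[{\rm(2)}] $n=p^aq$ with $a\ge2$ and $p$ semiprimitive modulo $q$;
\item[{\rm(3)}] $n=2pq$ with each of $p,q$ semiprimitive modulo the other;
\item[{\rm(4)}] $n=pqr$ with each prime semiprimitive modulo the product of the other two.
\end{itemize}
\end{thmA}

Thus Smith's question has a negative answer for maps of every period not on this list. The theorem does not say which of the listed finite sets are zero.

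\begin{thmB}
Let $G$ be a finite group whose order has at least five prime divisors. Then $Sm(G)=0$ if and only if $G\cong M_{22}$.
\end{thmB}

For nonsolvable groups, Theorem~B follows from \cite{PS} and \cite{PSu}. Our contribution is the solvable case, in which $G$ need be neither an Oliver group nor a gap group.

We write $D_{2n}$ for the dihedral group of order $2n$.

\begin{exone}
Let $G=D_{2n}$, with $n$ odd and not a prime power. This is neither an Oliver group nor a gap group. It is admissible, $G\notin\PC(G)$, and its critical subgroups have no NPP elements. The Obstruction Lemma gives $Sm(G)\subseteq LO(G)$, and the Realization Theorem shows that finitely many translates of $Sm(G)$ cover $LO(G)$. For instance, $Sm(D_{30})$ spans a lattice of rank $3$.
\end{exone}

\begin{extwo}
Critical subgroups carry a real obstruction. Let $G=D_{10}\times D_6$. Let $\rho_1,\rho_2$ and $\tau$ be the irreducible $2$-dimensional modules of the two factors, and put $x=(\rho_1-\rho_2)\otimes(2-\tau)$. Then $G$ is admissible and $x\in LO(G)=AB(G)$. We show in Section~1 that no positive multiple of $x$ lies in $Sm(G)$.
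\end{extwo}

\section*{0.4 \ \ Outline of material}

Section~1 proves the necessary conditions. Section~2 deduces Theorems~A and~B from the results stated above. Sections~3 and~4 prove the Realization Theorem and do not depend on the first two sections.

The general plan, equivariant surgery combined with the Burnside ring, is Petrie's \cite{Petrie,PR}. The contractible target with a bundle over it is modelled on Oliver's work \cite{O75,O96}. Surgery in the presence of half-dimensional fixed sets is due to Bak and Morimoto \cite{BM}; we prove directly the case that we need.

Our departure from these works is that we never evaluate a torsion obstruction. We build a long chain of closed manifolds, each with two fixed points, in which consecutive terms can be joined by connected sum. The Atiyah--Bott conditions allow us to remove the signatures. Every remaining obstruction is additive along the chain and lies in a finite group whose order is bounded in terms of $G$ alone. The pigeonhole principle then removes these obstructions one after another.

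\section{Proofs of the Obstruction and Finiteness Lemmas}

In this section $G$ acts on a sphere $S$ with $S^G=\{u,v\}$. The tangent modules at $u$ and $v$ are $U$ and $V$. If $u$ and $v$ lie in one component of $S^H$, then $U\cong V$ as $H$-modules.

\begin{proof}[Proof of the Obstruction Lemma]
Let $x=U-V$, and let $K$ have index two. An involution of a closed connected manifold of positive dimension cannot have exactly one fixed point \cite{CF}. So if $U^K\ne0$ or $V^K\ne0$, then $u$ and $v$ lie in one component of $S^K$, and $K\in\KK$. In every case $x^K=0$.

Let $P$ and $g$ be as in (AB2). By what we have just shown, $g$ has no eigenvalue $\pm1$ on $U^P$ or $V^P$. We may assume that $\dim S^P>0$. By Smith theory $S^P$ is a rational homology sphere. The element $g$ preserves its orientation and fixes only $u$ and $v$. The $g$-signature is zero, so the two terms in the fixed point formula of \cite{AB} cancel. Their squared absolute values are $\nu_{U^P}(g)$ and $\nu_{V^P}(g)$.
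\end{proof}

\begin{lemma}\label{bound}
Suppose that $G$ has a normal Sylow $2$-subgroup, and that $G/K$ is a nontrivial cyclic $p$-group. If $d=\dim U^K$ exceeds a bound depending only on $G$, then $U^K\cong V^K$.
\end{lemma}

\begin{proof}
Assume $d\ge3$. Let $g$ be a $p$-element that generates $G/K$, let $K_2$ be the Sylow $2$-subgroup of $K$, and let $M$ be the component of $S^K$ through $u$. The mod $2$ homology sphere $S'=S^{K_2}$ has a unique spin structure. The diagonal action of $g$ on $S'\times S'$ preserves orientation, so it lifts to the spin structure.

The normal bundle of $M$ in $S'$ decomposes according to the nontrivial irreducible characters of the odd order group $K/K_2$. The orbits of $g$ on these characters have odd length; for $p=2$ this holds because $g$ centralizes $K/K_2$. So no orbit contains a character together with its conjugate, and the normal bundle has a $g$-invariant complex structure. Hence $M\times M$ has a $\mathrm{Spin}^c$ structure to which $g$ lifts with finite order.

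Let $\zeta\in K_{G/K}(M)$, and assume that $\zeta_v=0$ if $v\in M$. Apply the Lefschetz formula to the Dirac operator of $M\times M$ with coefficients in $\zeta\boxtimes\zeta$. Only the point $(u,u)$ contributes, so
$$\zeta_u(g)^2/\det(1-g\,|\,U^K)$$
is an algebraic integer. The norm of the denominator from the $|G/K|$-th cyclotomic field is at least $p^d$.

If $v\notin M$, the choice $\zeta=1$ gives a contradiction. So $v\in M$, and we take $\zeta=\psi^j(TM\otimes\C-V^K\otimes\C)$, where $\psi^j$ is the Adams operation. Then $\zeta_u(g)$ is the value at $g^j$ of the character of $U^K-V^K$. The norm of its square is at most $(2d)^{2|G|}$. For large $d$ this forces all these values to vanish.
\end{proof}

\begin{proof}[Proof of the Finiteness Lemma]
If $G/N_p$ is abelian, every irreducible constituent of $x^{N_p}$ is trivial on a subgroup $K$ as in Lemma~\ref{bound}. That lemma, and its version with $U$ and $V$ interchanged, bound the multiplicity. This proves the second assertion.

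For the first assertion it is enough to treat cyclic $P$. If $S^P$ is connected, the restriction is zero. Otherwise $S^P=\{u,v\}$, and the second assertion applies to the action of $P$.
\end{proof}

\begin{proof}[Proof of the claim in Example E2]
Suppose that $U-V$ is a positive multiple of $x$. Its character is nonzero exactly at the elements $(a,b)$ with $a$ of order $5$ and $b\ne1$. So it is nonzero on every subgroup $K$ of index two, whence $U^K=0$ for all such $K$. As $G/\Z_{15}\cong\Z_2^2$, we get $U^{\Z_{15}}=0$. Put $P=\Z_5$. Then $U^P\cong k\tau$ as a $D_6$-module, for some $k\geq 0$. Let $t,t'$ be distinct reflections in $D_6$.

If $k=0$, then $P$ acts with two fixed points on the mod $2$ homology sphere $S^t$. By \cite[Theorem~7.15]{AB}, $U^t\cong V^t$ as $P$-modules. This is impossible, since $x^t=\rho_1-\rho_2$.

If $k>0$, let $F$ and $F'$ be the components through $u$ of the fixed sets of $t$ and $t'$ in the rational homology $2k$-sphere $S^P$. They have dimension $k$, and they miss $v$. They are orientable, being components of fixed sets of $P$ in the orientable manifolds $S^t$ and $S^{t'}$. So their intersection number is zero. On the other hand, they meet transversally at $u$, and a reflection of $D_{10}$ preserves both and acts freely on $(F\cap F')\smallsetminus\{u\}$. An equivariant perturbation near the latter set shows that the intersection number is odd.
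\end{proof}

\section{Proofs of Theorems A and B}

An action of a quotient of $G$ is an action of $G$. So $Sm(G)$ is infinite whenever some quotient has an infinite Smith set.

\begin{proof}[Proof of Theorem A]
By the Structure Theorem we must decide when $AB(\Z_n)=0$. Unless $n$ is a prime power or has one of the shapes $2p^a$, $p^aq$, $2pq$, $pqr$, it is a multiple of
$$4p,\quad 2p^2q,\quad 2pqr,\quad p^2q^2,\quad p^2qr\quad\text{or}\quad pqrs .$$
We first exhibit nonzero elements in these six cases. Let $\rho_d$ be the sum of the characters of order $d$, and let $\Phi_d$ be the cyclotomic polynomial. If $d$ is odd and not a prime power, then $\nu_{\rho_d}=\Phi_d(-1)/\Phi_d(1)=1$ on generators. For even $n$, let $K$ be the subgroup of index two and $\varepsilon$ the character with kernel $K$.
\begin{itemize}
\item For $n=4p$, take characters $\alpha$ and $\beta$ of orders $4$ and $p$. The realification of $\alpha\beta-\alpha^{-1}\beta$ lies in $AB(\Z_n,\{K\})$.
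\item For $n=2d$ with $d=p^2q$ or $pqr$, the element $(\varphi(d)\rho_{pq}-\varphi(pq)\rho_d)(1-\varepsilon)$ lies in $AB(\Z_n,\{K\})$.
\item For $n=p^2q^2$, take $(\rho_{p^2}-p\rho_p)(\rho_{q^2}-q\rho_q)$.
\item For $n=p^2qr$ or $pqrs$, there are $7$ or $11$ divisors $d$ that are not prime powers. Vanishing on the Sylow subgroups imposes only $5$ linear conditions on combinations of these $\rho_d$.
\end{itemize}
If $n$ is a prime power, then $LO(\Z_n)=0$. The same holds for $n=2p^a$, because restriction to $\Z_{p^a}$ is injective on differences of $\LL$-free modules.

Now let $n$ be $p^aq$, $2pq$ or $pqr$. Identify the characters of $\Z_n$ with $n$-th roots of unity, and put $\zeta_d=e^{2\pi i/d}$. For an even primitive Dirichlet character $\chi$ whose conductor $f$ divides $d$, put
$$e_{d,\chi}=\sum_{b\in(\Z/d)^\times}\chi(b)[\zeta_d^b]\in RO(\Z_n)\otimes\C .$$
The group $(\Z/n)^\times$ preserves each $AB(\Z_n,\KK)$. So we may fix $\chi$ and study elements $x=\sum_dc_de_{d,\chi}$, where $d$ is not a prime power. The restriction of $e_{d,\chi}$ to the Sylow $\ell$-subgroup is zero unless $f$ is a power of $\ell$. In that case it is a nonzero multiple of $e_{d_\ell,\chi}$, where $d_\ell$ is the $\ell$-part of $d$.

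The trivial character $\chi$ contributes nothing to $LO(\Z_n)\otimes\C$. For $n=p^aq$, restrict to $\Z_{p^a}$. For three primes, restriction to $\Z_\ell$ gives $c_{n/\ell}=0$ for each $\ell$, and then $c_n=0$.

Let $\sigma$ be the linear functional with $\sigma[\zeta]=\log|(1+\zeta)/(1-\zeta)|$ for $\zeta\neq\pm1$. For $x\in LO(\Z_n)$ the multiplicities of the characters of each order now sum to zero, so the numbers $\nu_{x^P}(g)$ are units. By Dirichlet's unit theorem, the condition in (AB2) for $P$ therefore complexifies to
\begin{equation}\label{logs}
\sum_{d\,\mid\,n/|P|}c_d\,\sigma(e_{d,\chi})=0 .
\end{equation}
For odd $d$ and nontrivial $\chi$, the distribution relations \cite[\S8.1]{Wash} give
$$\sigma(e_{d,\chi})=(\bar\chi(2)-2)\prod_{\ell\mid d}(1-\chi(\ell))\sum_{b\in(\Z/f)^\times}\chi(b)\log|1-\zeta_f^b| .$$
The last sum is nonzero, because $L(1,\bar\chi)\ne0$. Since $\sigma[-\zeta]=-\sigma[\zeta]$, the number $\sigma(e_{2d,\chi})$ is a nonzero multiple of $\sigma(e_{d,\chi})$. So for every $d$ in question,
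\begin{equation}\label{euler}
\sigma(e_{d,\chi})=0\iff\chi(\ell)=1\text{ for some odd prime }\ell\mid d .
\end{equation}
Taken for all $P$, the equations \eqref{logs} say that $c_d\,\sigma(e_{d,\chi})=0$ for each $d$.

Let $n=p^aq$. If $\chi(q)=1$, then $f$ is a power of $p$, and restriction to $\Z_{p^a}$ forces $x=0$. If $\chi(p)=1$, then $f=q$, and the $a$ coefficients are subject to a single equation, from restriction to $\Z_q$. So $AB(\Z_n)\ne0$ exactly when $a\ge2$ and $p$ is not semiprimitive modulo $q$.

Let $n=pqr$. A nontrivial $\chi$ with $\chi(\ell)=1$ exists exactly when $\ell$ is not semiprimitive modulo $n/\ell$. Each such $\chi$ gives a solution. If $f=n/\ell$, take $e_{n,\chi}$. If $f$ is prime, take a combination of $e_{f\ell,\chi}$ and $e_{n,\chi}$ that vanishes on $\Z_f$.

Let $n=2pq$. The group $AB(\Z_n,\{K\})$ consists of the elements $y(1-\varepsilon)$, where $y$ is a combination of characters of order $pq$ with $\dim y=0$ and $\nu_y=1$. By \eqref{euler} it is nonzero exactly when $\chi(p)=1$ or $\chi(q)=1$ for some nontrivial $\chi$. If there is no such $\chi$, then $AB(\Z_n,\varnothing)=0$ as well.
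\end{proof}

Two elements of $G$ are \emph{real conjugate} if one is conjugate to the other or to its inverse. We use three facts from group theory.
\begin{itemize}
\item A solvable group whose order has three prime divisors has an NPP element \cite{Higman}.
\item Let $L_0$ be solvable with disconnected prime graph. By the Gruenberg--Kegel theorem \cite{Williams}, $L_0$ has a normal Frobenius subgroup $F\rtimes C$ whose kernel $F$ is the Fitting subgroup of $L_0$. Here $C$ is a Hall subgroup of $L_0$, and its primes form one of the two components of the graph.
\item If a Frobenius group acts on a nontrivial $p$-group and the kernel fixes only the identity, then the complement has a nontrivial fixed element (cf.\ \cite[Theorem~2.4]{PS}).
\end{itemize}

\begin{proof}[Proof of Theorem B]
Let $G$ be nonsolvable. By \cite{PSu}, a nonsolvable group other than $\mathrm{Aut}(A_6)$ with $Sm(G)=0$ has at most one real conjugacy class of NPP elements. Such groups are listed in the Classification Theorem of \cite{PS}, and $M_{22}$ is the only one on the list whose order has five or more prime divisors. Moreover $Sm(M_{22})=0$ by \cite[Theorem~C1]{PS}.

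Let $G$ be solvable. We show that $Sm(G)$ is infinite. If $G\in\PC(G)$, then $G$ has a cyclic quotient whose order has four prime divisors, and Theorem~A applies. So assume that $G\notin\PC(G)$, in which case $AB(G,\varnothing)=LO(G)$. If $N_p\ne G$ for two odd primes, there are no critical subgroups and $LO(G)\ne0$ by \cite[Theorem~A2]{PS}, so the Realization Theorem applies. We may thus assume that at most one odd prime divides the index of $N=G^{\rm nil}$.

It suffices to find two NPP elements of odd order in one coset of $N$ that are not real conjugate. Indeed, take the difference of the normalized indicator functions of their real conjugacy classes. It is supported on NPP elements of odd order and sums to zero over every coset of $N$. These conditions define a rational subspace of $RO(G)\otimes\R$, so they hold for some nonzero $x\in RO(G)$. This $x$ lies in $LO(G)$, and by $(*)$ it vanishes on the critical subgroups.

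Suppose that there is no such pair. Then all NPP elements of odd order in $N$ are real conjugate, and their order is a product $qr$ of two primes. The order of $N$ has at least three odd prime divisors. By the first fact, applied to Hall subgroups, any three of them include $q$ and $r$. So there are exactly three, say $q,r,s$, and $|G|$ has one further odd prime divisor $\ell$. Our supposition also implies:
\begin{equation}\label{cent}
\text{if $g\ne1$ is an $\ell$-element, then $|C_N(g)|$ has at most one odd prime divisor.}
\end{equation}
Let $L$ be a Hall $2'$-subgroup of $G$, and put $L_0=L\cap N$. The prime graph of $L_0$ has components $\{q,r\}$ and $\{s\}$. Let $F$ and $C$ be as in the second fact. The Sylow subgroups of $C$ are cyclic.

\emph{Case 1: $C$ is a $\{q,r\}$-group.} Then $F$ is an $s$-group. An element of order $\ell$ in $L$ normalizes a Sylow $q$-subgroup and a Sylow $r$-subgroup of $L_0$. By \eqref{cent} it cannot centralize both, so we may assume that $\ell\mid q-1$. Let $a\in N$ have order $qr$, with primary parts $a_q$ and $a_r$. All generators of $\langle a\rangle$ are real conjugate. So some $\ell$-element $g$ centralizes $a_r$ and induces an automorphism of order $\ell$ on $\langle a_q\rangle$. By \eqref{cent}, $g^\ell=1$. After conjugation, $\langle a,g\rangle\le L$. The Frobenius group $\langle a_q,g\rangle$ acts on $F$ with $C_F(a_q)=1$. Hence $C_F(g)\ne1$, which contradicts \eqref{cent}.

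\emph{Case 2: $C$ is an $s$-group.} Choose $g\in L$ of order $\ell$ normalizing $C$. The group $C$ is self-centralizing in $L_0$, and $\mathrm{Aut}(C)$ is abelian. So $g$ acts trivially on $N_{L_0}(C)/C\cong L_0/FC$, and every prime divisor of $|L_0:FC|$ divides $|C_N(g)|$. If $g$ did not centralize $C$, then $C\langle g\rangle$ would be a Frobenius group, and every prime divisor of $|F|$ would divide $|C_N(g)|$ too. This contradicts \eqref{cent}. So $g$ centralizes $C$, and \eqref{cent} gives $L_0=FC$.

Now $F$ is a nilpotent Hall $\{q,r\}$-subgroup of $G$. Elements of its centre that are conjugate in $G$ are conjugate in $N_G(F)$, by Hall's conjugacy theorem applied in a centralizer. So the central elements of order $qr$ form one orbit of $N_G(F)$, or two orbits of equal size. Their number has the form $(q^i-1)(r^j-1)$, and $|C|$ divides both factors because $C$ acts freely on $F\smallsetminus\{1\}$. Hence $|C|^2$ divides $|G|$. This is impossible, as $C$ is a Sylow subgroup.
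\end{proof}

\section{Construction of closed manifolds with two fixed points}

Fix $G$, $A$ and $\KK$ as in the Realization Theorem, with $\KK=\varnothing$ in case~(2). We may assume that $A\ne0$, so that $G$ has NPP elements. From now on, modules are complex unless stated otherwise. For a nontrivial $p$-group $P$ put $R_P=\Z_{(p)}$, and put $R_1=\Z$.

We use standard facts about the Burnside ring $\mathbb A(G)$ from \cite[Chapter~IV]{tD}. An element $\omega$ is determined by its marks $\omega(H)$. For every conjugation-invariant integer function on the subgroups, $|G|$ times that function is a system of marks. A finite $G$-complex $X$ has a class $\chi_G(X)\in\mathbb A(G)$ with marks $\chi(X^H)$.

\subsection*{Preliminary lemmas}

Following \cite{LM}, put
$$V(G)=(\C[G]-\C)-\bigoplus_p(\C[G/N_p]-\C).$$
This module is $\LL$-free and contains every irreducible $\LL$-free module.

\begin{lemma}\label{VG}
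{\rm(1)} If $H$ is not large, then $V(G)^H\ne0$. The module $V(G)$ satisfies the weak gap condition. If $P$ is not large and $d_{V(G)}(P,H)=0$, then $(*)$ holds.

{\rm(2)} A nontrivial irreducible character $\chi$ of a subgroup $H$ occurs in $V(G)$ at least $\dim V(G)^H$ times. It occurs at least once unless $\ker\chi$ contains some $N_p$.
\end{lemma}

\begin{proof}
Part (1) is in \cite[Theorem~2.3]{LM}; see also \cite[Section~4]{PS}. In (2), $\chi$ is trivial on $H\cap N_p$ for at most one $p$. So its multiplicity is $\chi(1)|G:H|$ or $\chi(1)(|G:H|-|G:HN_p|)$. On the other hand, $\dim V(G)^H=|G:H|-1-\sum_p(|G:HN_p|-1)$.
\end{proof}

The next two lemmas use the method of \cite{O75}.

\begin{lemma}\label{proj}
Let $\Gamma$ be a finite group and let $R$ be $\Z$ or $\Z_{(p)}$. Let $Z$ be a finite $\Gamma$-complex whose reduced $R$-homology is an $R$-free module $\Lambda$ in a single degree. Suppose that $Z^Q$ is $\Z_{(q)}$-acyclic for every nontrivial $q$-subgroup $Q$ with $q\notin R^\times$. Then $\Lambda$ is projective over $R\Gamma$. If $R=\Z_{(p)}$ and $\chi(Z^\gamma)=1$ for all $\gamma\ne1$, then $\Lambda$ is free.
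\end{lemma}

\begin{proof}
For $q\notin R^\times$, the singular set of a nontrivial Sylow $q$-subgroup is $\Z_{(q)}$-acyclic, and the chains relative to it are free over that subgroup. So $\Lambda$ is cohomologically trivial. Being $R$-free, it is projective. Under the last hypothesis, the Lefschetz formula shows that its character is a multiple of the regular character. Projective $\Z_{(p)}\Gamma$-modules are determined by their characters \cite{Swan}.
\end{proof}

\begin{lemma}\label{target}
Every finite based $G$-complex $Y_0$ lies in a finite $G$-complex $Y$ with the following properties.
\begin{itemize}
\item[{\rm(1)}] For $P\in\PP(G)$, the set $Y^P$ is simply connected and $R_P$-acyclic.
\item[{\rm(2)}] For $H\notin\PP(G)$, the set $Y^H$ is a wedge of $Y_0^H$, further copies of $Y_0^H$, and spheres of positive dimension.
\end{itemize}
\end{lemma}

\begin{proof}
Wedge on copies of $G/H_+\wedge S^1$ and $G/H_+\wedge S^2$ to make $\chi_G=1$. Treat the nontrivial $P\in\PP(G)$ in decreasing order. Attach cells of type $G/P$ until $Y^P$ is $j$-dimensional and $(j-1)$-connected for some $j\ge2$. By Lemma~\ref{proj}, $H_j(Y^P;R_P)$ is free over $R_P[N_G(P)/P]$. Attach $(j+1)$-cells along a basis chosen in $\pi_j(Y^P)$.

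For $P=1$ the same procedure gives a projective $\Z G$-module. Since $\widetilde K_0(\Z G)$ is finite \cite{Swan}, we can make it free by passing to a wedge of several copies of the complex and of some free orbits of $j$-spheres. Then we attach cells along a basis.
\end{proof}

To put bundles on these complexes we use the natural isomorphism of Atiyah and Segal \cite{AS},
\begin{equation}\label{chern}
K_G(Y)\otimes\C\;\cong\;\Bigl(\bigoplus_{g\in G}K(Y^g)\otimes\C\Bigr)^G .
\end{equation}
In particular, a $G$-invariant family of locally constant functions on the sets $Y^g$ defines an element of $K_G(Y)\otimes\C$.

\subsection*{The target and its bundle}

Let $n\ge1$ be an integer; at the end it will be chosen in terms of $G$ alone. We make five choices, in the order given.

\emph{Step 1: the module $W$.} Choose an $\LL$-free module $W\supseteq V(G)$ that satisfies the weak gap condition and has two further properties for each nonlarge $P\in\PP(G)$. First, $d_W(P,H)>0$ unless $(P,H)$ is critical. Second, every irreducible character of $P$ occurs in $W$ more than $\frac12\dim W^P$ times. To find $W$, add up one module for each noncritical pair, and then add a large multiple of $V(G)$.

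\emph{Step 2: auxiliary fibres.} These will be used to correct Euler characteristics. Let $\mathcal S$ be the set of all $H\in\PC(G)\smallsetminus\PP(G)$ with $H\ne G$. We define a virtual character $\delta_H$ of each $H\in\mathcal S$. If $H$ is not large, put $\delta_H=0$. Otherwise $H\ge N_p$ for a unique $p$. If $p$ is exceptional and $H\ne N_p$, let $H_1$ be the subgroup with $|H_1:N_p|=p$. In the remaining cases put $H_1=N_p$. Let $\delta_H$ take the value $|H|$ on the NPP elements of $H_1$ and vanish elsewhere. This is a virtual character, since its inner products with characters are rational algebraic integers.

For large $H$, the part $\delta_H^{N_p}$ is as follows.
\begin{itemize}
\item[(i)] If $p$ is not exceptional, then $N_p$ has NPP elements. So $\delta_H^{N_p}$ is a positive multiple of the regular character of $H/N_p$.
\item[(ii)] If $p$ is exceptional and $H\ne N_p$, then $H_1$ has NPP elements. Indeed, take an NPP element of $G$ and replace its $p$-part by a power of order $p$. So $\delta_H^{N_p}$ is a positive multiple of the indicator function of the elements of order $p$ in the cyclic group $H/N_p$. The trivial character has positive multiplicity in it, and only faithful characters have negative multiplicity.
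\item[(iii)] If $p$ is exceptional and $H=N_p$, then $\delta_H=0$.
\end{itemize}

Let $Y_0'$ consist of a base point $b_0$, an orbit $G/H$ for each $H\in\mathcal S$, and an orbit of arcs $G/L\times[0,1]$ from $b_0$ to $z_H=eH$ for each $L\le H$ with $\delta_H|_L=0$. Lemma~\ref{target} gives a complex $Y'$. If $a^{-1}ga\in H$ and $\delta_H(a^{-1}ga)\ne0$, then $aH$ is an isolated point of $(Y_0')^g$. Give its component in $(Y')^g$ the value $\delta_H(a^{-1}ga)$, and give all other components the value $0$. By \eqref{chern} there are an integer $c'>0$ and a class $\alpha'\in K_G(Y')$ with fibre $0$ at $b_0$ and fibre $c'\delta_H$ at each $z_H$.

\emph{Step 3: the module $E$.} For an exceptional prime $p$, let $F_p$ be the sum of the faithful characters of the cyclic group $G/N_p$. For $K\in\KK$, let $\varepsilon_K$ be the character with kernel $K$. Put
$$E=2\bigoplus_{K\in\KK}\varepsilon_K\ \oplus\ 2r\bigoplus_{p\text{ exceptional}}F_p ,$$
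where $r$ is large in terms of the preceding choices. If $E^g\ne0$, then $g$ has prime power order or lies in a member of $\KK$. In both cases the character of every $x\in A$ vanishes at $g$.

\emph{Step 4: the main fibres.} Let $Y_0''$ consist of fixed points $b_0,\dots,b_n$ and the following pieces between $b_{i-1}$ and $b_i$. There is a copy $S_i$ of the sphere $S(E\oplus\R)$ with these two poles, and there is an orbit of arcs $G/L\times[0,1]$ for each critical $L$. Lemma~\ref{target} gives a complex $Y''$.

\begin{lemma}\label{class}
There is an integer $c>0$ with the following property. For all $x_0=0,x_1,\dots,x_n\in A$, some $\alpha''\in K_G(Y'')$ has fibre $c\,x_i\otimes\C$ at each $b_i$, and its $N_p$-fixed part over $S_i^{N_p}$ is zero for all $i$ and $p$.
\end{lemma}

\begin{proof}
On the component of $b_i$ in $(Y'')^g$ take the character value of $x_i$ at $g$, and on all other components take $0$. This is well defined: if two of the $b_i$ lie in one component, all characters from $A$ vanish at $g$.

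Over a space on which $N_p$ acts trivially, passing to the $N_p$-fixed part corresponds under \eqref{chern} to averaging over cosets of $N_p$. Every component of a fixed set in $S_i$ contains a pole, and $x_j^{N_p}=0$ for all $j$. So these averages vanish. Thus the required equations have a solution in $K_G(Y'')\otimes\C$ with $c=1$, and hence an integral solution for some $c$. Since $A$ is finitely generated, one $c$ serves for all tuples.
\end{proof}

\emph{Step 5: the common summand.} Now fix $x_0=0,x_1,\dots,x_n\in A$ and the class $\alpha''$. Choose a large even integer $\ell$, and put
$$U_0=E\oplus\ell W,\qquad U_i=U_0+c\,x_i\otimes\C,\qquad T_H=U_0|_H+c'\delta_H .$$
The $U_i$ are genuine $G$-modules with $U_i^G=0$. By Lemma~\ref{VG} and (i)--(iii), each $T_H$ is a genuine $H$-module with $T_H^H\ne0$. Put
$$Y=Y'\vee Y'',\qquad \eta=U_0+(\alpha'\vee\alpha'')\in K_G(Y).$$
By a \emph{type} we mean a restriction of some $U_i$, or of a conjugate of some $T_H$, to a subgroup.

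For $P\in\PP(G)$ all types agree with $U_0|_P$. The number $k(P)=\dim_\C U_0^P$ is even and at least $4$, and every irreducible character of $P$ occurs in $U_0$ at least $k(P)/2$ times. For nonlarge $P$ this follows from Step~1. A large $P\in\PP(G)$ equals $N_p$ for an exceptional $p$. In that case $k(P)\ge2r$ does not depend on $\ell$, and Lemma~\ref{VG}(2) applies.

Call a proper pair $(P,H)$ \emph{tight} if it is critical and $E^P=0$.

\begin{lemma}\label{gap}
Let $(P,H)$ be a proper pair and $T$ a type defined on $H$. If the pair is not tight, then $d_T(P,H)>0$. If it is tight, then $T\cong U_0|_H$, $d_T(P,H)=0$, and $Y^H$ is connected.
\end{lemma}

\begin{proof}
If $P=N_p$ is large, then $W$, the $x_i$ and the $F_q$ with $q\ne p$ contribute nothing, while $d_{F_p}(P,H)>0$. So $d_T(P,H)>0$ because $r$ is large. If $P$ is not large and the pair is not critical, then $d_T(P,H)>0$ because $\ell$ is large.

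Let the pair be critical. Then $\KK=\varnothing$, the $x_i$ vanish on $H$, and $E^H=0$ by $(*)$. If $E^P\ne0$, then $d_T(P,H)>0$ because $r$ is large.

Suppose that $E^P=0$. We claim that $\delta_L|_H=0$ for every large $L\in\mathcal S$ containing $H$. By $(*)$, $L$ contains $N_2$, and $H\cap N_2\le P$. If $2$ is not exceptional, then $\delta_L$ is supported on NPP elements of $N_2$, and $H$ contains none. If $2$ is exceptional, then $E^P=0$ gives $P\not\le N_2$, so $P$ and $H$ are $2$-groups. This proves the claim. Hence $T\cong U_0|_H$ and $d_T(P,H)=0$. The arcs of Steps~2 and~4 make $Y^H$ connected.
\end{proof}

\subsection*{Manifolds over the target}

A \emph{$Y$-manifold} is a closed $G$-manifold $X$ with the following data: a $G$-map $f\colon X\to Y$, an invariant complex structure on $TX\oplus\R^{2a}$ for some $a$, and a stable complex isomorphism of this bundle with $f^*\eta+\C^a$. Here $G$ acts trivially on $\R^{2a}$ and $\C^a$. We require all isotropy representations to be types. Every construction below preserves this requirement.

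The fixed sets of a $Y$-manifold are canonically oriented and have complex normal bundles. In particular, an isolated fixed point has a sign. A reflection of $\R^{2a}$ defines the opposite structure $-X$. For a difference $\omega$ of finite $G$-sets, $\omega\times X$ then has the evident meaning.

Let a sphere $S^i\to X^H$ be given with a null-homotopy in $Y^H$. Assume either that $i=0<\dim X^H$, or that $H\in\PP(G)$ and $i\le k(H)$. The null-homotopy stably trivializes each $H$-isotypic part of the tangent bundle over $S^i$. The nontrivial parts have multiplicity at least $i/2$, so their stable trivializations come from actual ones. The trivial part determines a regular homotopy class of framed immersions $S^i\to X^H$ \cite[Theorem~1.1]{Wall}. Suppose that this class contains an embedding in the set of points with isotropy group $H$, with disjoint translates. Then surgery on its orbit gives a bordant $Y$-manifold. We call this a \emph{surgery of type $H$}. It changes $X^L$ only if $L$ is subconjugate to $H$. A surgery on the boundary of a small disc, with the framing and null-homotopy given by the disc, is called \emph{trivial}.

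An \emph{$(i,j)$-manifold} is a $Y$-manifold with exactly two $G$-fixed points, a positive one over $b_i$ and a negative one over $b_j$. Two fixed points of opposite sign over the same $b_j$ can be cancelled by a connected sum. In this way an $(i,j)$-manifold and a $(j,j')$-manifold \emph{compose} to an $(i,j')$-manifold. A \emph{chain of length $t$} consists of indices $i_0<\dots<i_t$ and an $(i_{s-1},i_s)$-manifold for each $s$.

\begin{chain}
Suppose that each term of a chain of length $et$ is assigned an element of an abelian group of order at most $e$. Then composing consecutive terms gives a chain of length $t$, in each term of which the assigned elements sum to zero.
\end{chain}

\begin{proof}
Among the $et+1$ partial sums, including the empty one, some $t+1$ are equal.
\end{proof}

We shall use this lemma a bounded number of times and with bounded values of $e$. Here and below, \emph{bounded} means bounded in terms of $G$ alone. First we need a chain to start from.

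\begin{lemma}\label{xi}
For large $\ell$, the class $\alpha''+\ell W$ is represented over $S=S_i$ by a $G$-bundle $\xi$ whose sphere bundle has no large isotropy group.
\end{lemma}

\begin{proof}
Write $\alpha''|_S=\zeta-B$, with $\zeta$ a bundle and $B$ a module. After enlarging both, Lemma~\ref{class} gives isomorphisms $B^{N_p}\cong\zeta^{N_p}$ over $S^{N_p}$. For different primes these subsets meet only in the poles, and we deform the isomorphisms to agree there on $B^G$. Let $B_1=\sum_pB^{N_p}\subseteq B$. The isomorphisms extend to a bundle map $\phi\colon S\times B_1\to\zeta$, which is injective at the poles.

Let $z\in S$ not be a pole. If $G_z$ is not large, then $B_1$ embeds $G_z$-equivariantly in a multiple of $V(G)$, by Lemma~\ref{VG}. If $G_z\ge N_p$, then the complement of $B^{N_p}$ in $B_1$ so embeds, and $\phi_z$ is injective on $B^{N_p}$. Extend these maps equivariantly over $S$. By compactness, $\phi$ and finitely many of them give an embedding $S\times B_1\to\zeta\oplus jV(G)$.

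The cokernel has no $N_p$-fixed vectors over $S^{N_p}$, and its class is $\alpha''$ plus an $\LL$-free module. That module is a summand of $\ell W$ for large $\ell$. Adding its complement to the cokernel gives $\xi$.
\end{proof}

\begin{proposition}\label{start}
There is an $(i-1,i)$-manifold for each $i=1,\dots,n$.
\end{proposition}

\begin{proof}
For each prime $p$, the ring $\mathbb A(G)_{(p)}$ contains Dress's idempotent, with mark $1$ on the subgroups containing $N_p$ and mark $0$ elsewhere. Clearing denominators and taking an integer combination, we find
$$\omega=[\Omega_+]-[\Omega_-]\in\mathbb A(G)$$
with $\omega(G)=1$ and $\omega(H)=0$ for all nonlarge $H$. For such $H$, the sets $\Omega_+$ and $\Omega_-$ are isomorphic $H$-sets.

Let $X_0$ be the double of the disc bundle $D(\xi)$. It is a $Y$-manifold, since its stable tangent bundle is pulled back from $E\oplus\xi$. The $G$-fixed points in $D(\xi)$ are the two poles. They have opposite signs, and we take the one over $b_{i-1}$ to be positive. Choose finitely many invariant smooth functions $h\colon X_0\to[0,1]$ such that the sets $h^{-1}(1)$ cover $S(\xi)$ and each $h$ is supported in a tube around an orbit $G/H$ with $H$ nonlarge.

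Let $\pi\colon X\to X_0$ be a $G$-map from a $Y$-manifold, and let $h$ be one of these functions. Choose a regular value $t\in(0,1)$ of $h\pi$, and put $Z=\{h\pi\le t\}$. Since $\partial Z$ maps to $G/H$, an $H$-isomorphism $\Omega_+\cong\Omega_-$ gives a $G$-diffeomorphism $\Omega_+\times\partial Z\cong\Omega_-\times\partial Z$ over $\partial Z$. Use it to form the closed manifold
$$X'=(\Omega_+\times Z)\cup(\Omega_-\times Z).$$
The projection and the function $\pm\sqrt{t-h\pi}$ immerse $X'$ in $X\times\R$ with equivariantly trivial normal line bundle. So $X'$ is a $Y$-manifold. Its image in $X_0$ misses $h^{-1}(1)$, and near the $G$-fixed points it agrees with $\omega\times X$.

Starting from $X_0$, perform this operation once for each function $h$. The result maps to $X_0\smallsetminus S(\xi)$. Keep the components that lie over the interior of $D(\xi)$. Since $\omega(G)=1$, the signs of their fixed points sum to $1$ over $b_{i-1}$ and to $-1$ over $b_i$. Cancel the superfluous points in pairs.
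\end{proof}

\subsection*{Signatures and Euler characteristics}

Call an $(i,j)$-manifold $X$ \emph{balanced} if it satisfies four conditions.
\begin{itemize}
\item[(a)] $\mathrm{Sign}(g,X^P)=0$ for all $P\in\PP(G)$ and $g\in N_G(P)$.
\item[(b)] $[X^H]\cdot[X^{H'}]=0$ in $X^P$ for all tight pairs $(P,H)$ and $(P,H')$.
\item[(c)] $\chi(X^H)=2$ for all $H\in\PC(G)\smallsetminus\PP(G)$.
\item[(d)] $X^H$ is connected for all tight pairs $(P,H)$ with $H\notin\PP(G)$.
\end{itemize}
The numbers in (a) and (b) are bordism invariants. So all four conditions are preserved by composition and by surgeries whose type lies in $\PP(G)$.

\begin{proposition}\label{balanced}
At the cost of dividing its length by a bounded factor, a chain can be replaced by a chain of balanced manifolds.
\end{proposition}

\begin{proof}
Collect the numbers in (a) and (b) into a vector $s(X)$. Attach to its coordinates the subgroups $\langle P,g\rangle$ and $\langle H,H'\rangle$, respectively. Passing from $X$ to $\beta\times X$, with $\beta\in\mathbb A(G)$, multiplies each coordinate by the mark of $\beta$ at the attached subgroup.

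For an $(i,j)$-manifold, the coordinates attached to $G$ vanish. Suppose first that $\langle P,g\rangle=G$. Then $g$ has just two fixed points on $X^P$, and the Atiyah--Bott formula reads
$$\mathrm{Sign}(g,X^P)=\pm\frac{\det_\C(1+g\,|\,U_0^P)}{\det_\C(1-g\,|\,U_0^P)}\,\bigl(\nu_{x_i^P}(g)^c-\nu_{x_j^P}(g)^c\bigr).$$
If $P$ lies in some $K\in\KK$, the first factor is zero because $U_0^P$ contains $\varepsilon_K$. Otherwise the second factor is zero by (AB2). Suppose next that $\langle H,H'\rangle=G$. Then $X^H$ and $X^{H'}$ meet only at the two fixed points. At each of them their tangent spaces are complementary complex subspaces, so the local intersection number is the sign of the point. The two signs cancel.

The vectors $s(X)$ of the terms of the chain generate a free abelian group $\mathfrak S$. Its rank is bounded, since the coordinates lie in $\Z[e^{2\pi i/|G|}]$. By the Chain Lemma we may assume that $s(X)\in|G|\mathfrak S$ for each term. Let $\beta$ have mark $0$ at $G$ and mark $|G|$ at all proper subgroups. For a term $X_1$ of the original chain, $\beta\times X_1$ has no $G$-fixed points, and $s(\beta\times X_1)=|G|s(X_1)$. Adding disjoint copies of the manifolds $\pm\beta\times X_1$ therefore achieves (a) and (b).

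All fixed sets have even dimension, so $\chi_G(X)-2$ is additive under composition. By the Chain Lemma we may assume that it lies in $2|G|\mathbb A(G)$. Then some $\gamma\in\mathbb A(G)$ has mark $(\chi(X^H)-2)/2$ at each $H\in\PC(G)$, and mark $0$ elsewhere. As $\gamma(G)=0$, the element $\gamma$ is a combination of orbits $G/H$ with $H\in\mathcal S\cup\PP(G)$. So to achieve (c) it suffices to be able to change $\chi_G(X)$ by $\pm2[G/H]$ for $H\in\mathcal S$.

Consider the disc $D(T_H\oplus\R)$, and also this disc with two $1$-handles attached along its $H$-fixed set. The second exists because $T_H^H\ne0$. All fixed sets in their boundaries have Euler characteristic $2$ and $-2$, respectively. Induce these boundaries up to $G$ and map them to the orbit of $z_H$. We obtain null-bordant $Y$-manifolds with $\chi_G=\pm2[G/H]$, which we add as disjoint summands.

Finally, for a tight pair $(P,H)$, join the components of $X^H$ by $0$-surgeries of type $H$. This is possible by Lemma~\ref{gap}. Follow each one by a trivial $1$-surgery of type $H$, so that $\chi_G(X)$ is unchanged. These operations do not disconnect the fixed sets already treated, and they achieve (d).
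\end{proof}

\section{Proof of the Realization Theorem}

We treat the conjugacy classes of subgroups $P\in\PP(G)$ in order of decreasing $|P|$. The inductive step is the following.

\begin{proposition}\label{step}
Suppose given a chain of balanced manifolds $X$ in which $X^{P'}$ is an $R_{P'}$-homology sphere for each $P'$ treated before $P$. At the cost of dividing its length by a bounded factor, we can arrange that the same holds for $P$, and that $X^P$ is simply connected.
\end{proposition}

Fix $P$, and write
$$\Gamma=N_G(P)/P,\qquad R=R_P,\qquad k=k(P),\qquad M=X^P .$$
Thus $\dim M=2k$, with $k\ge4$ even. Let $\mathcal H$ be the $\Gamma$-set of all $H$ such that $(P,H)$ is tight. For $H\in\mathcal H$, the manifold $X^H$ has dimension $k$. It is connected, by (d) or by induction. By Lemma~\ref{gap}, every other $X^H$ with $H>P$ has dimension at most $k-2$. Let $M_0\subseteq M$ be the set of points with isotropy group exactly $P$. The group $\Gamma$ acts freely on $M_0$.

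Call $X$ \emph{prepared} if $M$ is simply connected and $H_i(M;R)=0$ for $0<i<k$. Spheres of dimension less than $k$ in general position lie in $M_0$ and have disjoint translates. So surgeries of type $P$ make $f^P\colon M\to Y^P$ a $k$-connected map, and then $X$ is prepared.

For prepared $X$, the module $\Lambda=H_k(M;R)$ carries the unimodular symmetric intersection form $\lambda$. The Hurewicz theorem, localized at $R$, gives $\pi_{k+1}(f^P)\otimes R\cong\Lambda$. Apply Lemma~\ref{proj} to $M$ with a disc around one $G$-fixed point removed. By the inductive hypothesis and (c), $\Lambda$ is projective over $R\Gamma$, and it is free if $P\ne1$.

Let $J=R[\mathcal H]$ be the permutation module, and define $\theta\colon J\to\Lambda$ by $\theta(H)=[X^H]$. This map is equivariant, and its image is isotropic by (b). A composite of prepared manifolds is prepared. Its form is the orthogonal sum of the forms, and its map $\theta$ is the sum of the maps.

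\begin{lemma}\label{surgery}
Let $X$ be prepared.
\begin{itemize}
\item[{\rm(1)}] Let $L\subseteq\Lambda$ be a free $R\Gamma$-submodule and an $R$-direct summand, with $\lambda(L,L)=\lambda(L,\theta J)=0$. Then surgeries of type $P$ produce a prepared manifold with form $L^\perp/L$ and with the induced map $\theta$.
\item[{\rm(2)}] If $\theta=0$ and $\Lambda$ is free, then the hermitian form associated with $\lambda$ has a unique quadratic refinement. It therefore defines an element of $L_0^h(R\Gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a\in\Lambda$ be orthogonal to $\theta J$. After multiplication by a unit of $R$, it comes from $\pi_{k+1}(f^P)$ and so determines a framed immersion $S^k\to M$. In general position this sphere leaves $M_0$ only at transverse intersections with the manifolds $X^H$, $H\in\mathcal H$. For each $H$ the signs sum to zero. The manifold $X^H$ stays connected when the smaller strata are removed, and the interiors of generic $2$-discs lie in $M_0$. So the Whitney trick moves the sphere into $M_0$ by a regular homotopy.

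The manifold $M_0$ is simply connected. Hence the image of the sphere in $M_0/\Gamma$ has a self-intersection invariant $\mu(a)\in\Z\Gamma/\langle\gamma-\gamma^{-1}\rangle$. As the normal bundle is trivial, $\mu(a)+\overline{\mu(a)}$ is the hermitian square of $a$. Since $k$ is even and $\Gamma$ preserves orientation, the map $\mu\mapsto\mu+\bar\mu$ is injective. Applied to a basis, this proves (2).

For a basis of $L$, all the intersection and self-intersection invariants in $M_0/\Gamma$ vanish. By \cite[Theorem~5.2]{Wall} the spheres can be made embedded, with all translates disjoint. Surgery on them has the usual effect on homology and does not touch the $X^H$. This proves (1).
\end{proof}

\begin{lemma}\label{half}
At the cost of dividing the length of a chain of prepared manifolds by a bounded factor, we can arrange that $\theta=0$ in every term.
\end{lemma}

\begin{proof}
Choose representatives $H$ of the orbits in $\mathcal H$. Let $I$ be the free $R\Gamma$-module with one generator $e_H$ for each of them. Embed $J$ in $I$ as an $R$-direct summand, by sending an element $H'$ in the orbit of $H$ to $\sum_{\gamma H=H'}\gamma e_H$.

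Projective $R\Gamma$-modules are injective relative to $R$-split inclusions. So $\theta$ extends to an equivariant map $\iota\colon I\to\Lambda$. The form $b=\iota^*\lambda$ belongs to the $R$-module $\mathcal B$ of invariant symmetric forms on $I$ that vanish on $J\times J$. It is additive if we use the sum of the maps $\iota$ for a composite. By the Chain Lemma we may assume that $b=8|\Gamma|b'$ with $b'\in\mathcal B$.

Choose an $R$-splitting $I=J\oplus J'$. For $a,a'\in J$ and $u,u'\in J'$, put
$$\psi(a+u,a'+u')=2b'(u,a')+b'(u,u').$$
Then $\psi+\psi^t=2b'$. Summing the translates of $\psi$ gives an invariant bilinear form $\phi$ with
$$b=4(\phi+\phi^t),\qquad\phi(J,I)=0 .$$
We regard $\phi$ as a map $I\to I^*=\mathrm{Hom}_R(I,R)$ that vanishes on $J$.

For each representative $H$, choose a point with isotropy group $H$. Near it, $M$ is $\R^k\times\R^k$, with $H/P$ acting by $(u,v)\mapsto(u,-v)$. Let $\Delta_H$ be a small disc in the diagonal. It meets $X^H$ transversally in one point, and its boundary lies in $M_0$ and has disjoint translates. Perform trivial surgeries on these boundaries. The new manifold is prepared, and its module is
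$$\Lambda'=\Lambda\perp(I\oplus I^*).$$
Here $I$ is spanned by the belt spheres, and the dual basis of $I^*$ is given by the cores capped off with the discs. The summand $I$ is isotropic, although $I^*$ need not be. The belt spheres miss the manifolds $X^{H'}$. The capped core containing $\gamma\Delta_H$ meets $X^{\gamma H}$ once and misses the others. So with suitable orientations, the new map is $\theta'(a)=\theta(a)+a$ for $a\in J$.

Define $\epsilon\colon I^*\to I$ by $\beta'(\epsilon\beta)=\lambda(\beta,\beta')$, and put $\kappa(\beta)=2\beta-\epsilon\beta\in\Lambda'$. Then $\kappa(I^*)$ is isotropic, and $\lambda(a,\kappa\beta)=2\beta(a)$ for $a\in I$. Consider the map
$$\iota'\colon I\to\Lambda',\qquad\iota'(a)=\iota(a)+a-2\kappa(\phi a).$$
It extends $\theta'$, and $(\iota')^*\lambda=b-4\phi-4\phi^t=0$.

The map $\iota'$ is injective modulo every prime of $R$. Modulo $2$, its $I$-component is the identity. Modulo an odd prime, if the $I^*$-component $-4\phi a$ vanishes, then the $I$-component is $a$. So $L=\iota'(I)$ is a free isotropic submodule and an $R$-direct summand, and it contains $\theta'J$. Lemma~\ref{surgery}(1) now produces a manifold with $\theta=0$.
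\end{proof}

For $R=\Z_{(p)}$ the group $L_0^h(R\Gamma)$ has infinite torsion. Closed manifolds reach only a finite part of it.

\begin{lemma}\label{finite}
Consider the forms over $R\Gamma$ with zero $\Gamma$-signature whose rationalization contains an invariant unimodular $\Z$-lattice. Their classes generate a finite subgroup of $L_0^h(R\Gamma)$.
\end{lemma}

\begin{proof}
By Wall's theorem, $L_0^h(\Z\Gamma)$ is finitely generated and the $\Gamma$-signature has finite kernel on it \cite[Chapter~13A]{Wall}, \cite{WallVI}. This settles the case $R=\Z$.

For $R=\Z_{(p)}$ we also use the localization sequence \cite[Chapter~3]{Ranicki}. Let $R'\subseteq R''\subseteq\Q$ be rings that differ by inverting finitely many primes $q$. Then $L_0^h(R'\Gamma)\to L_0^{\rm proj}(R''\Gamma)$ has finite kernel and cokernel. Indeed, the relative terms are computed by the finite $L$-groups of the $q$-adic group rings $\hat\Z_q\Gamma$ and $\hat\Q_q\Gamma$. Changes of decoration contribute only Tate cohomology of finitely generated class groups, which is finite.

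It follows that the signature has finite kernel on $L_0^{\rm proj}(\Z[\frac1{2|\Gamma|}]\Gamma)$. An invariant unimodular lattice defines an element of this group. So the classes in question map into a finite subgroup of $L_0^{\rm proj}(\Q\Gamma)$. Finally, $L_0^h(\Z_{(p)}\Gamma)\to L_0^{\rm proj}(\Q\Gamma)$ has finite kernel.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{step}]
Make every term prepared, and use Lemma~\ref{half} to get $\theta=0$. This property survives composition. It also survives trivial surgeries on $(k-1)$-spheres in small balls of $M_0$, each of which adds a free hyperbolic plane to $\Lambda$.

If $P=1$, apply the Chain Lemma to the class of $\Lambda$ in the finite group $\widetilde K_0(\Z G)$, and then stabilize. In all cases we may now assume that $\Lambda$ is free.

By Lemma~\ref{surgery}(2), each term defines an element of $L_0^h(R\Gamma)$. Its signature vanishes by (a), and $H_k(M;\Z)$ modulo torsion is an invariant unimodular lattice. So the element lies in the finite group of Lemma~\ref{finite}, which depends only on $\Gamma$ and $R$. By the Chain Lemma we may assume that it is zero. After stabilization, $\Lambda$ has a free Lagrangian direct summand $L=L^\perp$. Lemma~\ref{surgery}(1) then turns $M$ into a simply connected $R$-homology sphere.

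All these surgeries have type $P$. So they preserve (a)--(d) and the fixed sets treated earlier. Composition preserves the homology spheres already obtained.
\end{proof}

\begin{proof}[Proof of the Realization Theorem]
The factors in Propositions~\ref{balanced} and~\ref{step} depend only on $G$. In particular, they do not depend on $n$ or on the choices in Steps~1--5. Let $n$ be their product, and let $c$ be the resulting integer of Lemma~\ref{class}.

Let $x_0=0,x_1,\dots,x_n\in A$. Proposition~\ref{start} gives a chain of length $n$. After Propositions~\ref{balanced} and~\ref{step}, at least one term $\Sigma$ remains. It is a homotopy sphere with exactly two fixed points, with tangent modules $U_i$ and $U_j$ for some $i<j$.

We pass to the standard sphere by a device from \cite{LMP}. For a Sylow subgroup $P$, the manifold $\Sigma$ has points with isotropy group exactly $P$. So we can form a connected sum with $G\times_P\Sigma$ along an orbit $G/P$. This creates no $G$-fixed point, and it adds $|G:P|[\Sigma]$ in the finite group of homotopy spheres. The indices of the Sylow subgroups have greatest common divisor $1$. Hence finitely many such sums produce the standard sphere $S$. Each $S^P$ with $P\in\PP(G)$ has positive dimension, and so is connected by Smith theory. Therefore, in $RO(G)$,
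$$U_j-U_i=2c(x_j-x_i)\in LSm(G).$$

Finally, put $m=n\,|A/2cA|+1$. Among any $m$ elements of $A$, some $n+1$ lie in one coset of $2cA$. They have the form $y+2cx_0,\dots,y+2cx_n$ with $x_0=0$ and $x_i\in A$. By what we have proved, two of them differ by an element of $LSm(G)$.
\end{proof}

\end{document}
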